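\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}

\newenvironment{proof}{\noindent{\it Proof}\rm.}{\hfill $\Box$\medskip}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of~#1.}\rm}{\hfill $\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the trace identity for commutators, with remarks on its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the trace identity of Harrell and Stubbe for the
commutators of a self-adjoint operator with a second operator that need not be
self-adjoint. Both sides of the identity turn out to be values of one quadratic
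functional, which is additive over blocks and odd under the taking of adjoints,
and the identity follows from these two properties. We also supply convergence
conditions for spectral projectors of infinite rank. In particular, the
discrete sum rule holds for any subset of the spectrum on which its series
converge absolutely.
\end{abstract}

\section{Introduction}\label{intro}

In \cite{HaSt1} Harrell and Stubbe showed that the classical universal
inequalities for eigenvalues of the Dirichlet Laplacian follow from a sum rule,
quadratic in a spectral parameter, for the commutators $[H,G]:=HG-GH$ and
$[G,[H,G]]$ of two self-adjoint operators. In \cite{HaSt3} they extended the sum
rule to a trace identity in which $G$ need not be self-adjoint and a general
spectral projector $P$ of $H$ takes the place of a set of eigenvalues. That
identity, Theorem 2.2 of \cite{HaSt3}, together with its discrete form, Theorem
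2.1, is the main result of their article. It underlies their bounds for periodic
Schr\"odinger operators and for immersed manifolds, and it has remained in use
since \cite{PrSt,Stu}.

For $G=G^*$ the usual proof expands the first and second commutators in
eigenfunctions, combines the two resulting sum rules, and discards an
antisymmetric double sum \cite{HaSt1,LePa,HaSt2}. Stubbe has recently obtained
this case also from a second-order Feynman--Hellmann theorem \cite{Stu}. The
general identity is proved in \cite{HaSt3} by splitting the traces with $P$ and
$1-P$ and rearranging products of commutators in each part separately. A further
operator identity is then used to pass to second commutators.

The purpose of this article is to replace these calculations with one
observation. The right side of the identity consists of two values of the
functional
$$
Q(X)=\tr\big(HX^*H^2X-HXH^2X^*\big),
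$$
taken on the off-diagonal blocks of $G$ and $G^*$. By the product rule, the left
side consists of two values of \emph{the same functional}, namely
$Q(GP)+Q(G^*P)$. The two sides therefore differ by $Q(PGP)+Q(PG^*P)$, and this
is zero by inspection. No eigenfunction expansion or symmetrization is needed.
The fact that the diagonal block cancels is common to
\cite{HaSt1,LePa,HaSt2,HaSt3}, and the product rule is applied in \cite{HaSt3}
to the off-diagonal part. Our contribution is to apply it before splitting and
to recognize $Q$ on both sides, after which nothing remains to be computed.

The proof is given in Section \ref{IDSection}, where we also recover the
discrete sum rule and the gap inequality. Section \ref{LimitSection} concerns a
question not taken up in \cite{HaSt3}, where the traces are handled formally:
it justifies the identity when $P$ projects onto an unbounded part of the
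spectrum. It is not needed for projectors of finite rank. Finally, the examples
of Section \ref{Examples} include two showing that the identity can fail if no
convergence condition is imposed.

\section{The trace identity and some consequences}\label{IDSection}

Throughout, $H$ is a self-adjoint operator on a separable Hilbert space, and $G$
is a linear operator with adjoint $G^*$. As in \cite{HaSt3}, we assume that
their domains satisfy
\begin{equation}\label{domains}
G(\mathcal{D}_H)\subseteq\mathcal{D}_H\subseteq\mathcal{D}_G,\qquad
G^*(\mathcal{D}_H)\subseteq\mathcal{D}_H\subseteq\mathcal{D}_{G^*}.
\end{equation}
Products of unbounded operators are read as quadratic forms (cf.\
\cite[Remark 2.3]{LePa}). For example,
\begin{align*}
\langle H^2G^*[H,G]u,u\rangle&=\langle [H,G]u,GH^2u\rangle,\\
-\langle H[H,G^*][H,G]u,u\rangle&=\langle [H,G]u,[H,G]Hu\rangle .
\end{align*}
We begin with the statement for discrete spectra.

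\begin{theorem}\label{discrete}
Suppose that $H$ has purely discrete spectrum, with eigenvalues $\lambda_j$ and
an orthonormal basis of eigenvectors $\phi_j$. Let $J$ be a subset of the
spectrum and let $z\in\R$. Then
\begin{equation}\label{sumrule}
\begin{split}
&\frac12\sum_{\lambda_j\in J}(z-\lambda_j)^2
\big(\langle[G^*,[H,G]]\phi_j,\phi_j\rangle+\langle[G,[H,G^*]]\phi_j,\phi_j\rangle\big)\\
&\quad-\sum_{\lambda_j\in J}(z-\lambda_j)\big(\|[H,G]\phi_j\|^2+\|[H,G^*]\phi_j\|^2\big)\\
&=\sum_{\lambda_j\in J}\sum_{\lambda_k\notin J}(z-\lambda_j)(z-\lambda_k)(\lambda_k-\lambda_j)
\big(|\langle G\phi_j,\phi_k\rangle|^2+|\langle G^*\phi_j,\phi_k\rangle|^2\big),
\end{split}
\end{equation}
provided, if $J$ is infinite, that the three series in $j$ converge absolutely.
\end{theorem}

For the general statement, let $P$ be a spectral projector of $H$ and set
$$
A=(1-P)GP,\qquad B=PG(1-P).
$$
Call $P$ \emph{admissible} if $HP$ is bounded and $GP$, $HGP$, $G^*P$, $HG^*P$
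are Hilbert--Schmidt. This ensures that all the traces below exist. By
\eqref{domains}, every spectral projector of finite rank is admissible.

For other $P$, let $P_t$ be the product of $P$ with the spectral projector of
the interval $(-t,t)$. The traces are then understood as limits as
$t\to\infty$, with $P_t$, $AP_t$, $P_tB$ in place of $P$, $A$, $B$. If the
spectrum of $H$ on $\Ran P$ is purely discrete, every $P_t$ has finite rank, and
these limits are just sums over the eigenvalues.

\begin{theorem}\label{general}
The identity
\begin{equation}\label{identity}
\begin{split}
&\tr\big(H^2(G^*[H,G]+G[H,G^*])P\big)-\tr\big(H([H,G^*][H,G]+[H,G][H,G^*])P\big)\\
&\qquad=\tr\big(HA^*H^2A-HAH^2A^*\big)+\tr\big(HBH^2B^*-HB^*H^2B\big)
\end{split}
\end{equation}
holds

{\rm a)} if $P$ is admissible, and in particular if it has finite rank;

{\rm b)} more generally, if every $P_t$ is admissible and the traces converge,
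the second one absolutely (that is, it stays bounded when its leading factor $H$
is replaced by $|H|$).
\end{theorem}

\begin{proofof}{Theorem \ref{general}\,a)}
For an operator $X=XP$ such that $X$ and $HX$ are Hilbert--Schmidt, put
\begin{equation}\label{Q}
Q(X):=\tr\big(HX^*H^2X-HXH^2X^*\big)=\tr\big((HXH)^*[H,X]\big).
\end{equation}
The two expressions agree by cyclicity, since an $H$ standing to the right of
$X$ acts as the bounded operator $HP$. The right side of \eqref{identity} is
$Q(A)+Q(B^*)$. Because $GH^2+[H,G]H=HGH$,
$$
\tr\big(H^2G^*[H,G]P\big)-\tr\big(H[H,G^*][H,G]P\big)
=\tr\big((HGHP)^*[H,G]P\big)=Q(GP),
$$
and likewise for $G^*$. Thus the left side of \eqref{identity} is
$Q(GP)+Q(G^*P)$.

Any spectral projector $\Pi$ commutes with $H$ and satisfies $\Pi^*(1-\Pi)=0$,
so the last expression in \eqref{Q} gives
\begin{equation}\label{additive}
Q(X)=Q(\Pi X)+Q((1-\Pi)X).
\end{equation}
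Taking $\Pi=P$ and writing $D=PGP$, we get
$$
Q(GP)+Q(G^*P)=Q(A)+Q(B^*)+Q(D)+Q(D^*).
$$
The first expression in \eqref{Q} shows that $Q(D^*)=-Q(D)$.
\end{proofof}

\begin{remark}
Only linearity and cyclicity of the trace and the relation $PH=HP$ have been
used. The same lines therefore prove \eqref{identity} in any $*$-algebra with a
trace, and so at the algebraic level of generality of {\rm\cite{HaSt3}}.
\end{remark}

Part b) is a passage to the limit, which we postpone to Section
\ref{LimitSection}. Write $Q_z$ for the functional \eqref{Q} formed with $H-z$
instead of $H$. The operator $H-z$ has the same commutators and spectral
projectors as $H$, which gives the following.

\begin{corollary}\label{shifted}
If $z\in\R$ and Theorem \ref{general} applies to $H-z$ and $P$, then
\begin{equation}\label{zidentity}
\begin{split}
&\tr\big((z-H)^2(G^*[H,G]+G[H,G^*])P\big)\\
&\quad+\tr\big((z-H)([H,G^*][H,G]+[H,G][H,G^*])P\big)=Q_z(A)+Q_z(B^*).
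\end{split}
\end{equation}
\end{corollary}

\begin{proofof}{Theorem \ref{discrete}}
We evaluate \eqref{zidentity} in the basis $\{\phi_j\}$, with $P$ the projector
for $J$. Since $[H,G]\phi_j=(H-\lambda_j)G\phi_j$, and similarly for $G^*$, both
terms on the right of
$$
\langle[G^*,[H,G]]\phi_j,\phi_j\rangle
=\langle[H,G]\phi_j,G\phi_j\rangle+\langle G^*\phi_j,[H,G^*]\phi_j\rangle
$$
are real. Hence each of the two second commutators has the same expectation in
$\phi_j$ as $G^*[H,G]+G[H,G^*]$, and the left sides of \eqref{zidentity} and
\eqref{sumrule} agree. For $X=A$ or $B^*$, \eqref{Q} reads
\begin{equation}\label{Qz}
Q_z(X)=\sum_{\lambda_j\in J}(z-\lambda_j)
\big\langle(H-\lambda_j)X\phi_j,(z-H)X\phi_j\big\rangle ,
\end{equation}
so the right sides agree by Parseval's formula. For infinite $J$, the assumed
convergence is what part b) of Theorem \ref{general} requires of $H-z$.
\end{proofof}

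The gap inequality, Theorem 2.4 of \cite{HaSt3}, can be read off from
\eqref{Qz} by the estimate used there. We state it for finite rank, as it occurs
in applications. The rest of the spectrum need not be discrete.

\begin{corollary}\label{gap}
Let $P$ have finite rank, with $H\le\lambda$ on $\Ran P$ and $H\ge\Lambda$ on
$\Ran(1-P)$. For $\lambda\le z\le\Lambda$, the left side of \eqref{zidentity} is
at most
$$
(z-\lambda)(z-\Lambda)\,\tr\big((G^*[H,G]+G[H,G^*])P\big).
$$
\end{corollary}

\begin{proof}
Formula \eqref{Qz} holds with $\{\phi_j\}$ an orthonormal eigenbasis of
$\Ran P$. As quadratic forms on $\Ran(1-P)$,
$$
(z-\lambda_j)(z-H)(H-\lambda_j)\le(z-\lambda)(z-\Lambda)(H-\lambda_j).
$$
Therefore the polynomial $Q_z(A)+Q_z(B^*)$ is at most $(z-\lambda)(z-\Lambda)$
times its coefficient of $z^2$. By \eqref{zidentity}, that coefficient is the
stated trace.
\end{proof}

\section{On unbounded parts of the spectrum}\label{LimitSection}

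When $P$ is truncated to $P_t$, an additional term couples the parts of $\Ran P$
on the two sides of the cutoff. We show that it disappears in the limit by the
familiar device of averaging over the position of the cutoff.

\begin{proofof}{Theorem \ref{general}\,b)}
Let $E$ be the spectral measure of $H$, and $P=E(J)$. By part a) and
\eqref{additive}, the left side of \eqref{identity} for $P_t$ equals
$Q(AP_t)+Q(B^*P_t)+F(t)$, where
$$
F(t):=Q\big((P-P_t)GP_t\big)+Q\big((P-P_t)G^*P_t\big).
$$
By hypothesis $F(t)$ has a limit as $t\to\infty$, and we must show that it is
zero.

Right and left multiplication by $H$ are commuting self-adjoint operators on the
space of Hilbert--Schmidt operators. Their joint spectral measure, evaluated on
$GP_t$ and $G^*P_t$, yields a positive measure $\mu$ on $J\times\R$ such that
$$
\mu(I\times I')=\|E(I')GE(I)\|_{\rm HS}^2+\|E(I')G^*E(I)\|_{\rm HS}^2
$$
for bounded Borel sets $I\subseteq J$, $I'\subseteq\R$. The two multiplications
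correspond to the coordinates $x\in J$ and $y\in\R$. (For discrete spectra,
$\mu$ has the masses
$|\langle G\phi_j,\phi_k\rangle|^2+|\langle G^*\phi_j,\phi_k\rangle|^2$ at the
points $(\lambda_j,\lambda_k)$.) Taking adjoints shows that $\mu$ is symmetric
on $J\times J$. In this notation
$$
F(t)=\int_{\{x,y\in J:\ |x|<t\le|y|\}}xy\,(y-x)\,d\mu ,
$$
while absolute convergence of the second trace means that
$$
M:=\int_{J\times\R}|x|\,(y-x)^2\,d\mu<\infty .
$$
For $0<|x|<|y|$ we have $|x|\log|y/x|\le|y-x|$. By Tonelli's theorem and the
symmetry of $\mu$,
\begin{align*}
\int_0^\infty|F(t)|\,\frac{dt}{t}
&\le\int_{\{x,y\in J:\ 0<|x|<|y|\}}|xy\,(y-x)|\,\log\Big|\frac yx\Big|\,d\mu\\
&\le\int_{J\times J}|y|\,(y-x)^2\,d\mu\;\le\;M .
\end{align*}
This rules out a nonzero limit for $F$.
\end{proofof}

\section{Examples}\label{Examples}

We first recover the inequality on which the periodic estimates of \cite{HaSt3}
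are based. Let $H=-\Delta+V$ on a flat torus, with $V$ real and bounded, and let
$G$ be multiplication by $e^{-i{\bf q}\cdot{\bf x}}$, with ${\bf q}$ in the
reciprocal lattice. Then \eqref{domains} holds, and
$$
[H,G]=G\big(|{\bf q}|^2+2i\,{\bf q}\cdot\nabla\big),\qquad
[H,G^*]=G^*\big(|{\bf q}|^2-2i\,{\bf q}\cdot\nabla\big).
$$
The projector onto the spectrum below $z$ has finite rank, and Corollary
\ref{gap} with $\lambda=\Lambda=z$ gives
$$
|{\bf q}|^2\sum_j(z-\lambda_j)_+^2\le
\sum_j(z-\lambda_j)_+\big(|{\bf q}|^4+4\|{\bf q}\cdot\nabla\phi_j\|^2\big).
$$
Only part a) of Theorem \ref{general} is involved here.

Next we show that \eqref{domains} alone does not imply \eqref{identity}, even
when every operator under a trace has finite rank. We use the unilateral shift
$Se_n=e_{n+1}$, $n\ge0$, the standard source of commutators with nonzero trace
(cf.\ \cite{HeHo}). Take
$$
H=S+S^*,\qquad G=G^*=1+i(S-S^*),\qquad P=1 .
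$$
Then $A=B=0$, so the right side of \eqref{identity} vanishes. On the other hand,
$[H,G]$ is $2i$ times the projector onto $e_0$, and the left side equals
$$
2\tr\big(HGH[H,G]\big)=4i\langle HGHe_0,e_0\rangle=4i\langle Ge_1,e_1\rangle=4i .
$$
Thus a hypothesis such as admissibility, which permits cyclic permutations under
the trace, is implicit in the original statement.

Finally, in Theorem \ref{discrete} it is not enough that the two series on the
left converge after being combined term by term. Let $He_j=je_j$ for $j\ge1$,
and let $G$ be the real symmetric matrix whose only nonzero entries are
$$
G_{j,j+1}=G_{j+1,j}=\big(j(j+1)\big)^{-1/2}.
$$
Condition \eqref{domains} holds. If $z=0$ and $J$ is the whole spectrum, the
right side of \eqref{sumrule} is an empty sum. The combined $j$-th term on the
left is $2\sum_k jk(k-j)G_{jk}^2$, which equals $2$ for $j=1$ and $0$ for
$j\ge2$. Here the second series diverges logarithmically, and the function $F$
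of Section \ref{LimitSection} equals $2$ for all $t>1$.

\end{document}
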